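\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbf P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}

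\begin{document}

\title[Very strong approximation over number fields]
{Very strong approximation for subvarieties of tori over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xu proved very strong approximation with Brauer--Manin obstruction for subvarieties of tori with finitely many integral points. We give a criterion that applies to every torus over every number field. Unconditionally, it extends their theorem to subvarieties satisfying a condition of Runge type. With the $p$-adic Schanuel conjecture, whose proof has recently been announced, it applies whenever Skolem's $p$-adic equations are overdetermined. In particular, for every number field and every finite set $S$ of places, it then gives the conjecture of Harari and Voloch for all but a proportion $O(|S|\log d/d)$ of the rational curves with $d$ punctures.
\end{abstract}

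\maketitle

\section{Introduction}

Let $X$ be a subvariety of a torus $T$ over a number field $F$. Liu and Xu \cite[Corollary 3.6]{LX} showed that the Brauer--Manin condition singles out the rational points of $X$ when $T$ has only finitely many integral points. For a split torus, this restricts $F$ to $\Q$ and the imaginary quadratic fields. They deduced the conjecture of Harari and Voloch \cite{HV} for $F=\Q$, $S=\{\infty\}$ and curves with at least two closed points at infinity. The results of Stix \cite{Sx} and of Corwin and Schlank \cite{CS} over totally real fields also use tori with finitely many integral points. Here we allow any number field and unit groups of any rank, and impose a geometric condition on $X$ instead.

We first fix the notation. The field $F$ has degree $n$, its set of Archimedean places is $\infty_F$, and $S\supseteq\infty_F$ is a finite set of places. We write $\A_F^S$ for the adeles outside $S$ and $P_S$ for the projection to them. Subvarieties are locally closed. The dimension of a maximal $k$-split subtorus of $T$ is $\rank_kT$. For an irreducible subvariety $Z$ of a torus over an algebraically closed field, $\langle Z\rangle$ is the smallest subtorus having a translate that contains $Z$. Finally,
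$$\nu(F)=n/2\ \text{ if $F$ contains a CM field},\qquad \nu(F)=n\ \text{ otherwise}.$$

\begin{definition}
Following \cite{LX}, we say that $X$ \emph{satisfies VSAP-BM off $S$} if
$$X(F)=P_S[X(\A_F)^{\Br(X)}].$$
Let $X=\PP^1_F\setminus D$, with $D$ reduced of degree at least $3$. The \emph{Harari--Voloch conjecture for $(X,S)$} is the equality
$$X(F)=X(\A_F^S)^{B_S(X)},\qquad B_S(X)=\Ker\Big[\Br(X)\to\prod_{v\in S}\Br(X_{F_v})/\Br(F_v)\Big].$$
This is \cite[Conjecture 2]{HV} for all integral models at once \cite[Remark 4.2]{LX}.
\end{definition}

Our first result uses no transcendence theory.

\begin{thm}[Theorem \ref{runge}]\label{A}
Let $X$ be a subvariety of $\Gm^d\subset\PP^d$ over $F$. Suppose that at most $m$ homogeneous coordinates vanish at any geometric point of its closure. If $\nu(F)\,m\le d$, then $X$ satisfies VSAP-BM off every $S$.
\end{thm}

For $\Q$ and the imaginary quadratic fields we have $\nu(F)=1$, so the hypothesis always holds and we recover \cite[Theorem 1.2(2)]{LX}. For $X$ in general position one can take $m=\dim X$. When $F$ is totally real or contains a CM field, the inequality is that of Levin's higher-dimensional Runge theorem \cite[Theorem 4]{Le}.

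To go further we use the $p$-adic Schanuel conjecture.

\begin{quote}
\textbf{(Sch)} For every prime $p$, if $z_1,\dots,z_m\in\CC_p$ are linearly independent over $\Q$ and lie in the disc of convergence of $\exp$, then
$$\trdeg_\Q\Q(z_1,\dots,z_m,\exp z_1,\dots,\exp z_m)\ge m.$$
\end{quote}

A proof of (Sch) was announced by OpenAI in December 2026 \cite[Theorem A]{OAI}. We quote this preprint through \cite[\S3]{A1} and \cite{A2}, and have not checked it. We therefore state (Sch) as a hypothesis wherever it is used. Granting \cite{OAI}, all the results below are unconditional.

Let $H$ run over the non-trivial $\Q$-subtori of $\Res_{F/\Q}T$, and put
$$\theta(T)=\max_H\frac{\rank_\RR H-\rank_\Q H}{\dim H}.$$
The rank hypothesis of \cite[Theorem 3.5(2)]{LX} says that $\theta(T)=0$.

\begin{thm}[Theorem \ref{theta}]\label{B}
Assume {\rm(Sch)}. Let $X$ be a subvariety of a torus $T$ over $F$ such that
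$$\dim Z<(1-\theta(T))\dim\langle Z\rangle$$
for every irreducible $Z\subseteq X_{\bar F}$ of positive dimension. Then $X$ satisfies VSAP-BM off every $S$.
\end{thm}

Now let $X=\PP^1_F\setminus D$. An embedding $\sigma\colon F\to\CC$ turns $D$ into a finite subset $D_\sigma$ of the Riemann sphere. If $\sigma$ is real, let $e_\sigma$ be the number of non-real points of $D_\sigma$. If $\sigma$ is complex, let $e_\sigma$ be the least number of points that must be removed from $D_\sigma$ for the rest to lie on a circle. Put
$$e(D)=\frac1n\sum_\sigma e_\sigma,\qquad s(D)=\sum_{v\in S\setminus\infty_F}\big(\#\{\text{closed points of }D_{F_v}\}-1\big).$$

\begin{thm}[Theorems \ref{circles} and \ref{rungecurve}, Corollary \ref{three}]\label{C}
Assume {\rm(Sch)}. The Harari--Voloch conjecture holds for $(X,S)$ in each of the following cases:
\begin{enumerate}
\item $e(D)>2s(D)+2$;
\item $S=\infty_F$ and $D$ has more than $|\infty_F|$ closed points;
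\item $S=\infty_F$, $D$ contains three rational points, $F$ is totally imaginary, and $\Gal(\Qb/\Q)$ acts doubly transitively on the embeddings of $F$.
\end{enumerate}
In case {\rm(2)}, {\rm(Sch)} is not needed if $D$ has more than $\nu(F)$ closed points.
\end{thm}

For $F=\Q$ and $S=\{\infty\}$, this leaves only the divisors consisting of a single point whose residue field has at most one complex place. Case (3) includes the unit equation over fields of unbounded unit rank. Case (1) covers most curves, whatever $F$ and $S$ are.

\begin{thm}[Corollary \ref{most}]\label{D}
Assume {\rm(Sch)}. Order the binary forms $f$ of degree $d\ge3$ over $\mathfrak o_F$ by height. Those for which the Harari--Voloch conjecture fails for $(\PP^1_F\setminus\{f=0\},S)$ have upper density $O(|S|\log d/d)$, with an absolute implied constant.
\end{thm}

We do not prove the full conjecture. Remark \ref{limits} explains where the method stops.

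All these statements come from one criterion, Theorem \ref{crit}. It starts from Skolem's $p$-adic method \cite{Sk}, applied after restriction of scalars as in the work of Siksek \cite{Si}, Dogra \cite{Do} and Triantafillou \cite{Tr}. That method aims at the finiteness of a $p$-adic locus for one prime. We need more: the locus must consist of algebraic points, and these must lie in a finite set independent of $p$. The use of (Sch) to control $p$-adic zeros appears for linear recurrences in \cite{BL}, and the generic rank of a matrix of logarithms is studied in \cite{Ro}. The last step is the theorem of Liu and Xu on finite subschemes, also due to Sun and modelled on Stoll's \cite{St}. For a local-global principle for power sums of rank one, obtained by other means, see \cite{BBL}.

\section{Adelic closures and $p$-adic logarithms}

Let $X$ be a subvariety of a torus $T$ over $F$, and let $\overline{T(F)}^S$ be the closure of $T(F)$ in $T(\A_F^S)$. This section gives a criterion for the equality
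\begin{equation}\label{star}
\overline{T(F)}^S\cap X(\A_F^S)=X(F).
\end{equation}
By \cite[Th\'eor\`eme 2]{H} we have $P_S[T(\A_F)^{\Br(T)}]\subseteq\overline{T(F)}^S$. Hence, by functoriality of the Brauer--Manin pairing, \eqref{star} for $S=\infty_F$ implies VSAP-BM off every $S$.

\subsection{Units and finite support}
Let $\mathcal U$ be the maximal compact subgroup of $T(\A_F^S)$, and let $\Gamma=T(F)\cap\mathcal U$ be the group of $S$-units. By Dirichlet's theorem for tori \cite{Sh}, $\Gamma$ is finitely generated of rank $\sum_{v\in S}\rank_{F_v}T-\rank_FT$. As $\mathcal U$ is open, every $x\in\overline{T(F)}^S$ can be written
\begin{equation}\label{dec}
x=t_0u,\qquad t_0\in T(F),\quad u\in\overline\Gamma\subseteq\mathcal U.
\end{equation}

\begin{lem}\label{support}
Let $x\in\overline{T(F)}^S$, and let $Z_0\subset T$ be a finite subscheme with $x_v\in Z_0(F_v)$ for almost all $v$. Then $x\in Z_0(F)$.
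\end{lem}

\begin{proof}
By \cite[Theorem 5.7]{LX}, $\overline{T(F)}^{S'}\cap Z_0(\A_F^{S'})=Z_0(F)$ for every finite $S'\supseteq\infty_F$. Taking $S'$ large, we find $t\in Z_0(F)$ with $x_v=t$ for almost all $v$.

Write $x=t_0u$ as in \eqref{dec}, and lift $u$ to an element $\hat u$ of the profinite completion $\widehat\Gamma$. Let $\Gamma'$ be generated by $\Gamma$ and $t_0^{-1}t$. By Chevalley's theorem \cite{Ch}, applied over a splitting field of $T$, the map $\widehat{\Gamma'}\to\prod_{v\notin S'}T(F_v)$ is injective for all large finite $S'$. So $\hat u=t_0^{-1}t$ in $\widehat{\Gamma'}$. This element lies in $\widehat\Gamma\cap\Gamma'=\Gamma$, and therefore $x=t$.
\end{proof}

\subsection{The transversal rank}
We view $\Qb$ inside $\CC$, and put $G=\Gal(\Qb/\Q)$, $R=\Res_{F/\Q}T$ and
$$W=(\Res_{F/\Q}X)_{\Qb}=\prod_\sigma X_\sigma\ \subseteq\ R_{\Qb}=\prod_\sigma T_\sigma .$$
Let $M$ be the character group of $R_{\Qb}$, written additively, and let $N=\Hom(M,\Q)$. Thus $R(\Qb)\otimes\Q=N\otimes\Qb^\times$, and the subspaces of $N$ correspond to the subtori of $R_{\Qb}$. We denote complex conjugation by a bar and put
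$$M^-=\{\chi-\bar\chi:\chi\in M\},\qquad M_0=\{\chi\in M:\chi(\Gamma)\text{ is finite}\}.$$
We also put $s=\sum_{v\in S\setminus\infty_F}\rank_{F_v}T$.

Let $Z\subseteq W$ be an irreducible closed subvariety. Let $M_Z$ be the group of characters that are constant on $Z$, and let $\fh_Z\subseteq N$ be its annihilator, which corresponds to $\langle Z\rangle$. For a group $U$ of characters or invertible functions, $\rk_Z(U)$ denotes the rank, modulo constants, of its restriction to $Z$.

The numbers $\chi(\gamma)$, with $\chi\in M$ and $\gamma\in\Gamma$, generate a finitely generated $G$-stable group $\Delta\subset\Qb^\times$. Let $L$ be the field of fractions of the symmetric algebra of $\Delta\otimes\Q$. If $\delta_1,\dots,\delta_a\in\Delta$ form a basis of $\Delta\otimes\Q$, then $L=\Q(\xi_1,\dots,\xi_a)$, where the indeterminate $\xi_i$ plays the role of $\log\delta_i$. Let $V$ be the $L$-span of the image of
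$$\Gamma\longrightarrow N\otimes\Delta\subseteq N_L .$$

\begin{definition}
The \emph{transversal rank} of a subspace $\fh\subseteq N$ is
$$\tau(\fh)=\dim_L(\fh_L+V)/V=\dim\fh-\dim_L(\fh_L\cap V).$$
We put $\tau(Z)=\tau(\fh_Z)$. We call $Z$ \emph{vertical} if $M_0\subseteq M_Z$.
\end{definition}

Let $\fa\subseteq N$ consist of the elements that are fixed by complex conjugation and vanish on $M^G$.

\begin{lem}\label{arch}
The function $\tau$ is $G$-invariant, and $\tau(\fh)\ge\dim\big((\fh+\fa)/\fa\big)-s$. In particular
\begin{equation}\label{minus}
\tau(Z)\ge\rk_Z(M^-)-s .
\end{equation}
\end{lem}

\begin{proof}
The diagonal action of $G$ on $N\otimes L$ is semilinear and fixes the image of $\Gamma\subset R(\Q)$. So it preserves $V$, and $\tau$ is invariant.

By Dirichlet's theorem \cite{Sh}, the map $\gamma\mapsto(\chi\mapsto\log|\chi(\gamma)|)$ sends the $\infty_F$-units onto a full lattice in $\fa_\RR$, and $\rank\Gamma=\dim\fa+s$. Now $\dim(\fh_L+V)$ is the rank of a matrix with entries in $\Q[\xi_1,\dots,\xi_a]$. The specialization $\xi_i\mapsto\log|\delta_i|$ shows that this rank is at least $\dim(\fh+\fa)$. On the other hand $\dim V\le\dim\fa+s$. This gives the first inequality. The second follows because $M^-$ annihilates $\fa$.
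\end{proof}

\subsection{The criterion}

\begin{thm}\label{crit}
The equality \eqref{star} holds under either of the following conditions:
\begin{enumerate}
\item $W$ has no vertical subvariety of positive dimension;
\item {\rm(Sch)} holds, and $\tau(Z)>\dim Z$ for every vertical $Z\subseteq W$ of positive dimension.
\end{enumerate}
\end{thm}

If $\Gamma$ is finite, then $M_0=M$ and condition (1) is automatic. This is the situation of \cite[Corollary 3.6]{LX} over number fields.

\begin{proof}
Let $x=t_0u$ belong to the left-hand side of \eqref{star}. For each prime $p$ below no place of $S$, fix an embedding $\Qb\subset\CC_p$, and consider
$$x_p=(x_v)_{v\mid p}=t_0u_p\in W(\CC_p).$$
We shall show that all the $x_p$ lie in one finite subset of $W(\Qb)$. Every $v\mid p$ is induced by some embedding $F\to\Qb\subset\CC_p$. So almost all the $x_v$ will then lie in one finite subscheme of $X$, and Lemma \ref{support} will finish the proof.

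For $\chi$ in a basis of $M_0$, the value $\chi(x_p)$ lies in the finite set $\chi(t_0\Gamma)$. These conditions define a closed subset $W'\subseteq W$ which contains every $x_p$ and whose irreducible subvarieties are vertical. In case (1), $W'$ is finite and we are done.

Assume now (2). Passing to powers close to $1$, we can restate (Sch) as follows: if $y_1,\dots,y_q$ are multiplicatively independent units in a finite extension of $\Q_p$, then
\begin{equation}\label{sch}
\trdeg_\Q\Q(y_1,\dots,y_q,\log y_1,\dots,\log y_q)\ge q .
\end{equation}
The $\delta_i$ and all the $\chi(u_p)$ are such units, since $\Gamma$ and $u_p$ lie in a compact subgroup of $R(\Q_p)$. By \eqref{sch}, the assignment $\xi_i\mapsto\log\delta_i$ embeds $L$ in $\CC_p$. Let $z\in N\otimes\CC_p$ be the vector $\chi\mapsto\log\chi(u_p)$. As $u_p$ is a limit of elements of $\Gamma$, we have
\begin{equation}\label{inV}
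z\in V\otimes_L\CC_p .
\end{equation}

\emph{Step 1: the point $x_p$ is algebraic.}
Let $Z\subseteq W'$ be the smallest closed subvariety over $\Qb$ containing $x_p$. It is irreducible and vertical, and $\chi(u_p)$ is algebraic exactly when $\chi\in M_Z$. Among these algebraic values, choose a maximal family $\epsilon_1,\dots,\epsilon_b$ such that the $\delta_i$ and the $\epsilon_j$ together are multiplicatively independent. Let $\chi_1,\dots,\chi_h\in M$ give a basis of $(M/M_Z)\otimes\Q$, so that $h=\dim\fh_Z$. The $a+b+h$ units
$$\delta_1,\dots,\delta_a,\quad\epsilon_1,\dots,\epsilon_b,\quad\chi_1(u_p),\dots,\chi_h(u_p)$$
are multiplicatively independent. They generate a field of transcendence degree at most $\dim Z$.

Put $L'=L(\log\epsilon_1,\dots,\log\epsilon_b)$. The logarithms of the above units lie in $L'(z)$. The class of $z$ modulo $\fh_Z\otimes\CC_p$ is rational over $L'$. By \eqref{inV}, the point $z$ therefore lies in the affine subspace
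$$(V\otimes_L\CC_p)\cap(z+\fh_Z\otimes\CC_p),$$
which is defined over $L'$ and has dimension $h-\tau(Z)$. Hence $L'(z)$ has transcendence degree at most $a+b+h-\tau(Z)$ over $\Q$. Now \eqref{sch} gives
$$a+b+h\le\dim Z+a+b+h-\tau(Z).$$
So $\tau(Z)\le\dim Z$, and the hypothesis forces $Z$ to be a point.

\emph{Step 2: a group of finite rank independent of $p$.}
Let $B\subseteq R_{\Qb}$ be the subtorus corresponding to $\fb=N\cap V$. It does not depend on $p$. By Step 1 we have $M_Z=M$, so in $N\otimes\Qb^\times$ we can write
$$u_p=\sum_i\alpha_i\otimes\delta_i+\sum_j\beta_j\otimes\epsilon_j,\qquad\alpha_i,\beta_j\in N.$$
Then $z=\sum_i\xi_i\alpha_i+\sum_j(\log\epsilon_j)\beta_j$. By \eqref{sch}, the numbers $1,\log\epsilon_1,\dots,\log\epsilon_b$ are linearly independent over $L$. So \eqref{inV} implies that every $\beta_j$ lies in $V$, hence in $\fb$. Thus the image of $u_p$ in $(R/B)(\Qb)\otimes\Q$ lies in the finite-dimensional space $(N/\fb)\otimes\Delta$. It follows that the images of all the $x_p$ lie in a single subgroup of finite rank of $(R/B)(\Qb)$.

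\emph{Step 3: finiteness.}
Suppose that the $x_p$ form an infinite set. Then some of them are Zariski dense in an irreducible $Y\subseteq W'$ of positive dimension. By Laurent's theorem \cite{La}, an irreducible closed subvariety of a complex torus that meets a subgroup of finite rank in a dense set is a translate of a subtorus. This applies to the closure of the image of $Y$ in $R/B$. As $\fb\subseteq V$, we obtain
$$\dim Y\ge\dim\big((\fh_Y+\fb)/\fb\big)\ge\tau(Y).$$
Since $Y$ is vertical, this contradicts the hypothesis.
\end{proof}

\section{Very strong approximation for subvarieties of tori}

In this section $S=\infty_F$, so that $s=0$. We verify the two conditions of Theorem \ref{crit} in turn. The first gives Theorem \ref{A}, in a form that also applies to non-split tori.

\begin{thm}\label{runge}
Let $\chi_1,\dots,\chi_d$ be characters of $T$ defined over $F$ such that $\phi=(1:\chi_1:\dots:\chi_d)\colon X\to\PP^d$ is quasi-finite. Suppose that at most $m$ coordinates vanish at any geometric point of the closure of $\phi(X)$, and that $\nu(F)\,m\le d$. Then \eqref{star} holds.
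\end{thm}

\begin{proof}
By Theorem \ref{crit}(1), it suffices to show that $W$ contains no vertical curve. Suppose that it does, and let $C$ be the smooth projective model of such a curve. Each $\sigma$ gives a morphism $\phi_\sigma\colon C\to\PP^d$, and at least one of them is non-constant. For $0\le i\le d$, let $E_{i,\sigma}$ be the pull-back of the $i$-th coordinate hyperplane. The character $\chi_{i,\sigma}\in M$ induced by $\chi_i$ on $T_\sigma$ has divisor $E_{i,\sigma}-E_{0,\sigma}$ on $C$.

The group $\chi_i(\Gamma)$ consists of units of $F$, which have norm $\pm1$. So $\sum_\sigma\chi_{i,\sigma}$ lies in $M_0$, and the non-zero effective divisor
\begin{equation}\label{E}
E=\sum_\sigma E_{i,\sigma}
\end{equation}
is independent of $i$. Fix $Q\in\Supp E$, and say that $\sigma$ \emph{covers} $i$ if $Q\in\Supp E_{i,\sigma}$. Every $i$ is covered, and each $\sigma$ covers at most $m$ indices. Hence $d+1\le nm$. This is a contradiction if $\nu(F)=n$.

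Suppose now that $F$ contains a CM field $K$. The quotient of a unit of $K$ by its conjugate is a root of unity. So, for each embedding $\eta$ of $K$, the character $\sum_{\sigma\mid\eta}(\chi_{i,\sigma}-\chi_{i,\bar\sigma})$ lies in $M_0$. Therefore the multiplicity $\mu_\eta$ of $Q$ in $\sum_{\sigma\mid\eta}(E_{i,\sigma}-E_{i,\bar\sigma})$ is independent of $i$. Note that $\mu_{\bar\eta}=-\mu_\eta$.

If some $\mu_\eta$ is positive, every $i$ is covered by an embedding above $\eta$. Then $d+1\le[F:K]m\le nm/2$. Otherwise all the $\mu_\eta$ vanish, and an index covered above $\eta$ is also covered above $\bar\eta\ne\eta$. Then $2(d+1)\le nm$. Both conclusions contradict the hypothesis.
\end{proof}

For the second condition we need to pass from the factors of $W$ to their product.

\begin{lem}\label{product}
For $1\le i\le q$, let $U_i$ be a finitely generated group of invertible functions on a variety $Y_i$ over $\Qb$. Let $\kappa_i\ge0$ satisfy $\rk_Z(U_i)\ge\kappa_i\dim Z$ for all irreducible closed $Z\subseteq Y_i$. Let $Z\subseteq\prod Y_i$ be irreducible and closed, and let $d_i$ be the dimension of its projection to the first $i$ factors, with $d_0=0$. Then
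$$\rk_Z(U_1\cdots U_q)\ge\sum_i\kappa_i(d_i-d_{i-1}).$$
\end{lem}

\begin{proof}
Let $Z'$ be the closure of the projection of $Z$ to the first $q-1$ factors. Let $Z''\subseteq Y_q$ be an irreducible component of a non-empty fibre of $Z\to Z'$, so that $\dim Z''\ge d_q-d_{q-1}$. The functions in $U_1\cdots U_{q-1}$ are constant on $Z''$. Hence
$$\rk_Z(U_1\cdots U_q)\ge\rk_{Z'}(U_1\cdots U_{q-1})+\rk_{Z''}(U_q),$$
and we conclude by induction.
\end{proof}

\begin{thm}\label{theta}
Under the hypotheses of Theorem \ref{B}, the equality \eqref{star} holds.
\end{thm}

\begin{proof}
Put $w(\fh)=\dim_L(\fh_L\cap V)$, and let $\theta'$ be the maximum of $w(\fh)/\dim\fh$ over the non-zero subspaces of $N$. We have
$$w(\fh_1+\fh_2)\ge w(\fh_1)+w(\fh_2)-w(\fh_1\cap\fh_2).$$
So a sum of two subspaces attaining $\theta'$ also attains it. The largest such subspace $\fh$ is $G$-stable by Lemma \ref{arch}, and thus corresponds to a $\Q$-subtorus $H$ of $R$. The same lemma gives
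$$w(\fh)\le\dim(\fh\cap\fa)=\rank_\RR H-\rank_\Q H.$$
Hence $\theta'\le\theta(T)$. Consequently $\tau(Z)\ge(1-\theta(T))\dim\langle Z\rangle$ for every irreducible $Z\subseteq W$, whether or not $\langle Z\rangle$ is defined over $\Q$.

We may assume $\dim X>0$. Let $\kappa$ be the minimum of $\dim\langle Z\rangle/\dim Z$ over the irreducible $Z\subseteq X_{\bar F}$ of positive dimension. By hypothesis $(1-\theta(T))\kappa>1$. Lemma \ref{product}, applied to the $X_\sigma$ and the characters of the $T_\sigma$, gives $\dim\langle Z\rangle\ge\kappa\dim Z$ for $Z\subseteq W$. So Theorem \ref{crit}(2) applies.
\end{proof}

\begin{example}\label{2trans}
Let $T$ be split, let $n\ge2$, and suppose that $G$ acts doubly transitively on the embeddings of $F$. The norm one torus of $F/\Q$ is then simple. Every $\Q$-subtorus of $R$ is isogenous to a product of copies of this torus and of $\Gm$. So $1-\theta(T)=r_2/(n-1)$, where $r_2$ is the number of complex places. If $F$ is totally imaginary, this exceeds $1/2$. Theorem \ref{theta} then applies to every geometrically irreducible curve in $T$ that does not lie in a translate of a one-dimensional subtorus.
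\end{example}

\section{The conjecture of Harari and Voloch}

Let $X=\PP^1_F\setminus D$, with $D$ reduced of degree $d\ge3$. By \cite[Lemma 4.4]{LX}, $X$ embeds in the torus $T$ whose characters are the divisors of degree zero supported on $D_{\bar F}$. Each character restricts on $X$ to a function with that divisor. For this embedding $s=s(D)$, and the Harari--Voloch conjecture for $(X,S)$ is equivalent to \eqref{star} by \cite[Proposition 4.6(2)]{LX}. We write $x_\sigma\colon W\to\PP^1$ for the coordinates.

\begin{lem}\label{positive}
Let $(A_i)_{i\in I}$ and $(B_i)_{i\in I}$ be finite families of effective divisors on a smooth curve, each family having pairwise disjoint supports. Then
$$\mathcal K=\Big\{a\in\Q^I:\sum_ia_i(A_i-B_i)=0\Big\}$$
has a basis of non-negative vectors with pairwise disjoint supports. In particular, if $\dim\mathcal K=l$, the subspace of $\mathcal K$ where $\sum a_i=0$ has dimension $\max(l-1,0)$.
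\end{lem}

\begin{proof}
Each point of the curve imposes an equation $\mu a_i=\mu'a_j$ with $\mu,\mu'\ge0$. Join $i$ to $j$ whenever $\mu$ and $\mu'$ are both positive. The system splits along the connected components of this graph. On each component, the space of solutions is zero or is spanned by a positive vector.
\end{proof}

\begin{thm}\label{circles}
Assume {\rm(Sch)}. If $e(D)>2s(D)+2$, the Harari--Voloch conjecture holds for $(X,S)$.
\end{thm}

\begin{proof}
Let $v$ be the Archimedean place given by $\sigma$, and put $e_v=e_\sigma$. Put $Y_v=X_\sigma$ if $v$ is real, and $Y_v=X_\sigma\times X_{\bar\sigma}$ otherwise. Let $U_v\subseteq M^-$ consist of the characters $\chi-\bar\chi$ with $\chi$ a character of $T_\sigma$. We claim that
\begin{equation}\label{local}
\rk_Z(U_v)\ge\tfrac12e_v\dim Z\qquad\text{for every irreducible closed }Z\subseteq Y_v.
\end{equation}
If $v$ is real and $Z=Y_v$, the rank is the number $e_v/2$ of pairs of non-real points. If $v$ is complex and $Z=Y_v$, the rank is $d-1$, while $e_v\le d-3$.

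It remains to treat a curve $Z\subset X_\sigma\times X_{\bar\sigma}$. On its smooth projective model, apply Lemma \ref{positive} to $A_P=x_\sigma^*P$ and $B_P=x_{\bar\sigma}^*\bar P$, for $P\in D_\sigma$. This gives
$$\rk_Z(U_v)=d-1-\max(l-1,0)=\min(d-l,\,d-1).$$
Let $\Sigma$ be the set of $P$ with $A_P=B_P$. We show that $\Sigma$ lies on a circle. We may assume that it contains two points $P_1\ne P_2$. Let $g$ be a M\"obius transformation with divisor $P_1-P_2$. Then $g(x_\sigma)/\bar g(x_{\bar\sigma})$ has trivial divisor, so it is a constant $\beta$. For any other $P\in\Sigma$, the divisor $A_P=B_P$ is non-zero, and evaluating at one of its points gives $g(P)/\overline{g(P)}=\beta$. Hence $g(\Sigma)$ lies on a circle through $0$ and $\infty$.

So $|\Sigma|\le d-e_v$. A basis vector of $\mathcal K$ with one-point support is supported in $\Sigma$. Therefore
$$l\le|\Sigma|+\tfrac12(d-|\Sigma|)\le d-\tfrac12e_v,$$
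and \eqref{local} follows.

Now let $Z\subseteq W$ be irreducible of dimension $t\ge1$. Choose a set $J$ of $t$ embeddings whose coordinates are algebraically independent on $Z$. The group $G$ permutes the embeddings transitively and preserves $\tau$. Replacing $Z$ and $J$ by conjugates, we may therefore assume $\sum_{\sigma\in J}e_\sigma\ge t\,e(D)$.

Number the Archimedean places so that $e_{v_1}\ge e_{v_2}\ge\cdots$, and apply Lemma \ref{product} to $W=\prod_iY_{v_i}$. The dimension $d_i$ is at least the number of elements of $J$ belonging to $v_1,\dots,v_i$. Summation by parts gives
$$\rk_Z(M^-)\ge\frac12\sum_ie_{v_i}(d_i-d_{i-1})\ge\frac12\sum_{\sigma\in J}e_\sigma>t(s+1).$$
By \eqref{minus}, $\tau(Z)>t(s+1)-s\ge t$. So Theorem \ref{crit}(2) applies.
\end{proof}

\begin{example}
The theorem covers $\PP^1_\Q\setminus\{x^d=2\}$ for all $d\ge5$, with $S=\{\infty\}$ or $S=\{\infty,2\}$. Over any totally imaginary field, with $S=\infty_F$, it covers every $D$ of degree at least $6$ such that no $D_\sigma$ contains four concyclic points.
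\end{example}

By the \emph{height} of a form over $\mathfrak o_F$ we mean the largest absolute value of a conjugate of one of its coefficients.

\begin{cor}\label{most}
The binary forms of degree $d$ over $\mathfrak o_F$ whose divisor $D$ fails to satisfy $e(D)>2s(D)+2$ have upper density $O(|S|\log d/d)$. Hence Theorem \ref{D} holds.
\end{cor}

\begin{proof}
The forms of zero discriminant have density zero. As the height bound tends to infinity, the rescaled coefficients equidistribute in $[-1,1]^{d+1}$ at each real place and in the unit polydisc at each complex place. The coefficients also equidistribute in $\mathfrak o_v^{d+1}$ at each finite place. The quantities averaged below are bounded, and are locally constant outside closed null sets. So their means tend to the corresponding integrals.

For real $\sigma$, the number $d-e_\sigma$ of real zeros has mean $O(\log d)$, by Kac \cite{Ka}. For complex $\sigma$, almost no form has four concyclic zeros, so $d-e_\sigma=3$ almost surely.

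Let $v$ be finite, with residue field of cardinality $q$. The number of closed points of $D_{F_v}$ is at most the number of irreducible factors, with multiplicity, of the reduction of the primitive part of the form. This reduction is uniformly distributed among the non-zero forms. It is divisible by a given form of degree $j$ with probability at most $q^{-j}$. There are at most $(q^j+1)/j$ closed points of degree $j$ on $\PP^1_{\mathbb F_q}$. So the mean number of factors is at most
$$\sum_{j\le d}\frac{q^j+1}{j(q^j-1)}\le3\sum_{j\le d}\frac1j .$$

Thus the positive quantity $d-e(D)+2s(D)+2$ has mean $O(|S|\log d)$. It is at least $d$ whenever the inequality fails, and Markov's inequality concludes.
\end{proof}

The next result allows the points of $D$ to be concyclic. Its hypothesis is Runge's classical condition.

\begin{thm}\label{rungecurve}
Let $D$ have $k$ closed points. The Harari--Voloch conjecture holds for $(X,\infty_F)$ if $k>\nu(F)$. Under {\rm(Sch)}, it holds if $k>|\infty_F|$.
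\end{thm}

\begin{proof}
Choose positive multiples $D_0,\dots,D_{k-1}$ of the closed points, all of the same degree. The divisors $D_i-D_0$ are characters $\chi_i$ of $T$ defined over $F$. They give a morphism $\PP^1\to\PP^{k-1}$ that pulls the coordinate hyperplanes back to the $D_i$. Theorem \ref{runge} with $m=1$ proves the first assertion.

For the second we may assume $k\ge3$, because $|\infty_F|=1$ implies $\nu(F)=1$. Suppose that a vertical $Z$ of positive dimension has $\tau(Z)\le\dim Z$. Then $\rk_Z(M^-)\le\dim Z$ by \eqref{minus}. Fixing the values of at most $\dim Z-1$ characters in $M^-$, we find a curve in $Z$ on which $M^-$ has rank at most one. Let $C$ be its smooth projective model, and define $E_{i,\sigma}$ and $E$ as in \eqref{E}. Let $M'\subseteq M^-$ be generated by the characters $\chi_{i,\sigma}-\chi_{i,\bar\sigma}$.

We claim that all the functions in $M'$ are invertible at some $Q\in\Supp E$. This is clear if they are constant on $C$. Otherwise, choose $\sigma$ such that the $\chi_{i,\sigma}-\chi_{i,\bar\sigma}$ have rank one on $C$. Apply Lemma \ref{positive} to $A_i=E_{i,\sigma}$ and $B_i=E_{i,\bar\sigma}$. It gives $\max(l-1,0)=k-2$, so $l=k-1>k/2$. Some basis vector therefore has one-point support, that is, $A_j=B_j$ for some $j$. This divisor is non-zero, since $x_\sigma$ and $x_{\bar\sigma}$ are not both constant. At a point $Q$ of its support, every $A_i-B_i$ has multiplicity zero. As $M'$ has rank one on $C$, the claim follows.

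For each $\sigma$, the multiplicity of $Q$ in $E_{i,\sigma}-E_{i,\bar\sigma}$ is now independent of $i$. It is non-zero for at most two indices, and $k\ge3$, so it is zero. Hence $\sigma$ and $\bar\sigma$ cover the same indices at $Q$, and each Archimedean place covers at most one index. Since all $k$ indices are covered, $k\le|\infty_F|$. This contradiction shows that Theorem \ref{crit}(2) applies.
\end{proof}

\begin{cor}\label{three}
Assume {\rm(Sch)}. Let $F$ be totally imaginary, with $G$ acting doubly transitively on its embeddings. If $D$ contains three rational points, the Harari--Voloch conjecture holds for $(X,\infty_F)$.
\end{cor}

\begin{proof}
For $\PP^1\setminus\{0,1,\infty\}\subset\Gm^2$ this is Example \ref{2trans}. The conjecture passes to non-empty open subsets by \cite[Proposition 5.9]{LX}.
\end{proof}

\begin{rem}\label{limits}
Let $F=\Q$ and $S=\{\infty\}$, and let $D$ be a single point whose residue field has $r_2$ complex places. Then $\tau(W)=r_2$. Skolem's method gives a finite $p$-adic locus when $r_2\ge1$, whereas Theorem \ref{crit} needs $r_2\ge2$.

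If $r_2=0$, the closure of $\Gamma$ in each $R(\Q_p)$ is open under (Sch). The same happens for $\PP^1_\Q\setminus\{0,1,\infty\}$ with $S=\{\infty,2,3\}$ and $p\ge5$. In these cases a single prime imposes no analytic equation on $x_p$, and our method does not decide the conjecture.
\end{rem}

\end{document}
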